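\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{Competitive Algorithms for Online Traveling Repairperson\\ and Dial-a-Ride via Phantom Requests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online traveling repairperson problem, weighted requests appear over time in a metric space and are visited by unit-speed servers. The objective is the weighted sum of the completion times. In the online dial-a-ride problem, each request asks to carry an object from a source to a destination. The best known deterministic competitive ratios are $3.877$ for the former problem and $4$ for the latter when the servers have finite capacity.

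We give a deterministic $3.43$-competitive algorithm for the traveling repairperson problem and for preemptive dial-a-ride. For non-preemptive dial-a-ride with any capacity, we obtain the ratio $3.658$, which shows that the bound of $4$ is not optimal for any of these variants. Both results hold in all metric spaces and for any number of servers. We also obtain a ratio below $4$ for every finite $p$-norm of the completion times.

The algorithms adapt a technique from offline graph search. They replace the optimum by a convex envelope, whose breakpoints we call phantom requests, and use a random sequence of geometrically growing tours to show that a good deterministic sequence exists.
\end{abstract}

\section{Introduction}

A repairperson or a taxi service is judged by how long its customers have to wait, and it rarely knows all customers in advance. Every route it starts may therefore turn out to lead in the wrong direction. We study how much a deterministic algorithm loses because of this uncertainty.

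There are $k\geq 1$ servers that start at the origin $o$ of a metric space and move with at most unit speed. Request $j$ has a weight $w_j>0$ and becomes known at its release time $r_j\geq 0$. The cost of a solution is the weighted sum of the completion times of all requests. An online algorithm is \emph{$\varrho$-competitive} if its cost on every instance is at most $\varrho\cdot\opt$. Here, $\opt$ is the optimal cost of a solution that knows all requests in advance but respects their release times.

In the \emph{online traveling repairperson problem} (TRP), a request is a point, and it is completed when a server visits this point at or after the release time. Feuerstein and Stougie~\cite{FS} introduced the problem and proved that, for one server, no deterministic algorithm has a ratio below $1+\sqrt2$. Bienkowski, Kraska, and Liu~\cite{BKL} gave a $4$-competitive algorithm, and Maharjan and Sharma~\cite{MS} recently reached $3.877$.

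In the \emph{online dial-a-ride problem} (DARP), a request is an object with a source and a destination, and it is completed on delivery. The \emph{capacity} of a server is the number of objects it can hold. In the \emph{preemptive} variant, an object may be put down on the way and picked up again later. In the \emph{non-preemptive} variant, it may only be unloaded at its destination. The ratio $4$ of~\cite{BKL} holds for all these variants. The improvement of~\cite{MS} extends to unbounded capacity, but for finite capacity it has remained open whether a deterministic algorithm can beat $4$.

Our starting point is the recent work of Griesbach, Hommelsheim, and Klimm~\cite{GHK} on offline graph search, which builds on~\cite{GK,ALW,CGRT}. They concatenate tours of geometrically growing length. The tours are compared with a convex lower envelope whose interpolated points, called \emph{phantom trees}, need not be realizable. Randomness is then used only to show that a good concatenation exists, and a deterministic one is found by a shortest-path computation. Online, this last step is unavailable, because each tour has to begin before the rest of the instance is known. We show how to carry out the argument one tour at a time.

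\subsection{Our Results}

Our main result concerns the variants in which a tour can be broken off at any moment.

\begin{theorem}\label{thm:trp}
For every metric space and every number of servers, there is a deterministic $3.43$-competitive algorithm for the online TRP. The same ratio holds for the preemptive online DARP with any capacity, and for the online DARP with one server of unbounded capacity.
\end{theorem}

A loaded server in the non-preemptive DARP may have to finish its deliveries before it can do anything else. A simpler algorithm that never breaks off a tour covers this case.

\begin{theorem}\label{thm:darp}
For every metric space, every number of servers, and every capacity, there is a deterministic $3.658$-competitive algorithm for the non-preemptive online DARP.
\end{theorem}

Table~\ref{tab} compares these ratios with the earlier ones. They do not match the known lower bounds, and we do not determine the optimal ratios. As in~\cite{BKL,MS}, the algorithms solve offline subproblems exactly, and we make no claim about their running time.

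\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Problem & Lower bound ($k=1$) & Previous ratio & This work\\
\hline
TRP & $2.414$~\cite{FS} & $3.877$~\cite{MS} & $3.43$\\
preemptive DARP, finite capacity & $2.414$~\cite{FS} & $4$~\cite{BKL} & $3.43$\\
non-preemptive DARP, finite capacity & $3$ (capacity $1$)~\cite{FS} & $4$~\cite{BKL} & $3.658$\\
\hline
\end{tabular}
\caption{Deterministic competitive ratios in general metric spaces.}\label{tab}
\end{table}

The proofs have three ingredients. First, we represent the optimum by \emph{phantom requests}, which are revealed over time and never change afterward. Second, we keep a potential on these requests nonnegative. A random tour length does so in expectation, and hence some fixed length does so as well. Third, for Theorem~\ref{thm:trp}, we choose the turning point of a tour while the tour is under way. A prefix of a real tour can be much worse than the phantom requests suggest. We show that this loss vanishes on average when the density of the turning point $y$ is proportional to $1/\sqrt y$.

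Theorem~\ref{thm:darp} extends to the norm objectives considered offline in~\cite{GHK}. For $p\geq1$, the \emph{$p$-norm cost} of a solution with completion times $C_j$ is $(\sum_j w_jC_j^p)^{1/p}$. For $\gamma\in[2,3]$, let
\[
F_p(\gamma):=\frac{(\gamma/2)^p-1}{2^p-1}+\int_{1/2}^{(\gamma-1)/2}\frac{p\,\gamma^p z^{p-1}}{(1+2z)^p-1}\dd z .
\]

\begin{theorem}\label{thm:p}
Let $p\geq 1$ and $\eps>0$, and let $\gamma\in[2,3]$ satisfy $F_p(\gamma)\geq1$. Then all of the above variants of the online TRP and DARP have a deterministic $(1+\eps)(1+\gamma)$-competitive algorithm for the $p$-norm cost. In particular, a ratio below $4$ is attained for every finite $p$, and the ratio $3.69$ is attained for $p=2$.
\end{theorem}

\subsection{Related Work}

Feuerstein and Stougie~\cite{FS} gave a $9$-competitive algorithm for the online TRP on the line. Krumke, de Paepe, Poensgen, and Stougie~\cite{KPPS} obtained $3+2\sqrt2\approx5.83$ in general metric spaces, and Bonifaci and Stougie~\cite{BS} extended this to several servers, for which they also proved a lower bound of $2$. Bienkowski and Liu~\cite{BL} reached $5.429$ on the line. Hwang and Jaillet~\cite{HJ} obtained $5.14$ in general metric spaces with routes that minimize the completion times plus a penalty for omitted requests. Bienkowski, Kraska, and Liu~\cite{BKL} analyzed a variant of this algorithm by a factor-revealing linear program. This gave the deterministic ratio $4$ and the randomized ratio $1+2/\ln 3\approx2.821$. For one server on the half-line, Guragain and Sharma~\cite{GS} obtained $2+\sqrt3\approx3.732$.

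The closest work to ours is~\cite{BKL,MS}. Our tours optimize the same truncated objective as those of~\cite{BKL}. The idea of deciding at a checkpoint whether to cut such a tour short is due to Maharjan and Sharma~\cite{MS}, whose analysis also uses increments of the truncated optimum. Their algorithm chooses between two phase lengths by comparing request weights with fixed thresholds. Ours chooses both the horizon and the turning point from an interval by means of a potential.

For the offline TRP without release times, Goemans and Kleinberg~\cite{GK} showed how to select the tours by a shortest path in an auxiliary graph. Archer, Levin, and Williamson~\cite{ALW} observed that interpolated trees suffice for the analysis, and Chaudhuri, Godfrey, Rao, and Talwar~\cite{CGRT} obtained a $3.59$-approximation along these lines. Griesbach, Hommelsheim, and Klimm~\cite{GHK} extended the method to discounted edge costs and, by bounding $p$-th moments, to norm objectives. Our use of a potential is an instance of the method of conditional expectations. It is related in spirit to the derandomization of online algorithms by Ben-David et al.~\cite{BBKTW}.

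\section{Preliminaries}\label{sec:prelim}

An instance has finitely many requests, with total weight $W$. As usual, the servers move continuously and may turn around at any time, and loading and unloading take no time. Requests that can be completed at time $0$ are completed at once and then ignored. We assume that some request remains. All possible completion times are then bounded from below by a positive number.

A \emph{schedule} is a feasible offline solution for a subset of the requests. It starts at time $0$ and does not touch the other requests. Deleting a request from a schedule yields a schedule with the same completion times for the remaining requests.

To ensure that optimal schedules exist in every variant, we round completion times. Fix $\eps>0$. For a schedule $\pi$, let $C_j(\pi)$ be the completion time of request $j$, rounded up to an integer power of $1+\eps$, and let $C_j(\pi)=\infty$ if $\pi$ omits $j$. The exponents are bounded from below, so by Dickson's lemma only finitely many vectors $(C_j(\pi))_j$ are coordinatewise minimal. Thus, there is a finite set $\Pi$ of schedules such that every schedule is coordinatewise no better than one in $\Pi$.

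We call $\pi$ a \emph{$\tau$-schedule} if every finite $C_j(\pi)$ is at most $\tau$. Such a schedule involves only requests released by time $\tau$. The three variants named in Theorem~\ref{thm:trp} are called \emph{reversible}. The servers are \emph{at rest} if they are at the origin and every released, undelivered object is at its source. For one server of unbounded capacity, such objects may also be on board. The following fact is proved in Appendix~\ref{app:prelim}.

\begin{proposition}\label{prop:replay}
Let $\pi$ be a $\tau$-schedule, and let the servers be at rest at time $s\geq\tau$. They can follow $\pi$ with delay $s$, so that every request $j$ of $\pi$ is completed by time $s+C_j(\pi)$, and be at rest at time $s+2\tau$. In a reversible variant, they can instead stop at any time $s+y\leq s+\tau$ without prior notice and be at rest at time $s+2y$. The bound on the completion times then holds for all $j$ with $C_j(\pi)\leq y$.
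\end{proposition}

We write $x^+:=\max\{x,0\}$ and use $\ind{\cdot}$ for indicators. We account for cost by \emph{levels} $\ell\in(0,W]$. A solution \emph{reaches} level $\ell$ at the first time $t(\ell)$ at which it has completed weight at least $\ell$. Its cost is then $\int_0^W t(\ell)\dd\ell$, and its $p$-norm cost is $(\int_0^W t(\ell)^p\dd\ell)^{1/p}$.

\section{Algorithms for the $1$-Norm of Completion Times}\label{sec:one}

This section proves Theorem~\ref{thm:trp}. We define phantom requests in Section~\ref{ssec:phantom} and state the algorithm in Section~\ref{ssec:alg}. Each of its phases makes two decisions, a horizon and a turning point. Sections~\ref{ssec:horizon} and~\ref{ssec:turn} show that both can always be made.

Throughout the section, we set $\gamma:=2.42995$, $b:=0.9541$, and $\eps:=10^{-5}$. From $0.64616<\ln(2b)<0.64617$ and $\sqrt{b/2}<0.6907$, we get
\begin{gather}
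\gamma\ln(2b)\leq2,\qquad \gamma\bigl(1+\ln(2b)\bigr)\geq4,\label{eq:mass}\\
1+\tfrac23\bigl(\tfrac12+\sqrt{b/2}+b\bigr)\leq\gamma.\label{eq:mean}
\end{gather}

\subsection{Phantom Requests}\label{ssec:phantom}

The \emph{gain} of a schedule $\pi$ at horizon $\tau\geq0$ and the optimal gain are
\[
g_\pi(\tau):=\sum_j w_j\bigl(\tau-C_j(\pi)\bigr)^+\qquad\text{and}\qquad G(\tau):=\max_\pi g_\pi(\tau).
\]
The maximum may be taken over the finite set $\Pi$. Hence, $G$ is convex, nondecreasing, and piecewise linear, and it vanishes near $0$. Its final slope is $W$, since some schedule completes all requests. Let $M(\tau)$ be the right derivative of $G$ at $\tau$, and define
\[
u(\ell):=\min\{\tau: M(\tau)\geq\ell\}\qquad\text{for }\ell\in(0,W].
\]
Thus, $u(\ell)\leq\tau$ if and only if $\ell\leq M(\tau)$. We view each jump of $M$ as a \emph{phantom request}, whose weight is the height of the jump and which is completed at the time of the jump. The phantom requests reach level $\ell$ at time $u(\ell)$. There need not be a schedule that does so for all levels at once.

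The next lemma shows that the phantom requests bound the optimum and are revealed online. It also provides real schedules that match them on the highest levels below any horizon. Its proof is in Appendix~\ref{app:phantom}.

\begin{lemma}\label{lem:phantom}
The following statements hold.
\begin{enumerate}
\item[(i)] $\int_0^W u(\ell)\dd\ell\leq(1+\eps)\opt$.
\item[(ii)] The requests released by time $t$ determine $M$ on $[0,t]$, and hence $u$ on $(0,M(t)]$.
\item[(iii)] From the requests released by time $\tau$, one can find a $\tau$-schedule $\pi_\tau$ that completes weight exactly $M(\tau)$ and has the following property. Let $c_\tau(\ell)$ be the time at which $\pi_\tau$ reaches level $\ell$, measured with the rounded completion times. Then, for all $L\in[0,M(\tau)]$ and $z\geq0$,
\begin{equation}\label{eq:major}
\int_L^{M(\tau)}\bigl(c_\tau(\ell)-z\bigr)^+\dd\ell\leq\int_L^{M(\tau)}\bigl(u(\ell)-z\bigr)^+\dd\ell .
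\end{equation}
\end{enumerate}
\end{lemma}

\subsection{The Concatenating Algorithm}\label{ssec:alg}

The algorithm works in phases. At the start time $s$ of a phase, the servers are at rest. The algorithm stores a level $L\leq M(s/2)$ and, for each $\ell\leq L$, a time $A(\ell)$ by which it has reached level $\ell$. Its \emph{balance} and its \emph{potential} are
\[
B:=\int_0^L\bigl((1+\gamma)u(\ell)-A(\ell)\bigr)\dd\ell\qquad\text{and}\qquad
\Phi:=B+\int_L^W\varphi\bigl(u(\ell),s\bigr)\dd\ell,
\]
where
\[
\varphi(u,s):=(\gamma u-s)\,\ind{u\leq s/2}.
\]
So a level above $L$ with $u(\ell)\leq s/2$ is counted as if it were reached at time $s+u(\ell)$, and higher levels are not counted yet.

The first phase starts at time $s_0:=\min\{\tau:M(\tau)>0\}>0$, which the algorithm recognizes by Lemma~\ref{lem:phantom}(ii). At that time, $L=0$ and $\Phi=0$. To describe a phase, we rescale time so that $s=1$.

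In a phase with \emph{horizon} $\tau\in[\frac12,b]$ and \emph{turning point} $y\in[\frac12,\tau]$, the servers follow $\pi_\tau$ until time $1+y$. They then return, and the next phase starts at time $1+2y$. We say that the phase \emph{covers} the levels $\ell\in(L,M(\tau)]$ with $c_\tau(\ell)\leq y$. For these levels, we set $A(\ell):=1+c_\tau(\ell)$, and we raise $L$ to the highest of them, if there is any. This is justified by Proposition~\ref{prop:replay}, whether or not some requests of $\pi_\tau$ were completed earlier. Since $\tau\leq1\leq\frac12+y$, the condition $L\leq M(s/2)$ holds again in the next phase.

We write the potential of the next phase as $\Phi_{\mathrm{old}}(\tau,y)+\Phi_{\mathrm{new}}(y)$. The first term consists of the current balance and the contribution of the levels in $(L,M(1)]$, which are known when the phase starts. The second term is the contribution of all higher levels. With the current values of $B$ and $L$, we have
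\begin{align*}
\Phi_{\mathrm{old}}(\tau,y)&=B+\int_L^{M(1)}v(\ell)\dd\ell,\qquad
v(\ell):=\begin{cases}(1+\gamma)u(\ell)-1-c_\tau(\ell)&\text{if $\ell$ is covered,}\\ \gamma u(\ell)-1-2y&\text{otherwise,}\end{cases}\\
\Phi_{\mathrm{new}}(y)&=\int_{M(1)}^W\bigl(\gamma u(\ell)-1-2y\bigr)\,\ind{u(\ell)\leq\tfrac12+y}\dd\ell .
\end{align*}

The horizon is chosen with a random turning point in mind. Let $\nu_{1/2}$ be the point mass at $\frac12$. For $\tau>\frac12$, let $\nu_\tau$ be the distribution on $[\frac12,\tau]$ with density
\[
\frac{1}{2Z_\tau\sqrt y},\qquad\text{where } Z_\tau:=\sqrt\tau-\sqrt{1/2}.
\]
Define
\[
e_\tau(z):=\E_{y\sim\nu_\tau}\bigl[2y\,\ind{y<z}\bigr]\qquad\text{and}\qquad
\Psi(\tau):=B+\int_L^{M(1)}\bigl(\gamma u(\ell)-1-e_\tau(u(\ell))\bigr)\dd\ell .
\]
If $c_\tau$ agreed with $u$, then $\Psi(\tau)$ would be the expectation of $\Phi_{\mathrm{old}}(\tau,y)$ for $y\sim\nu_\tau$. A phase now consists of the following steps, where all choices are made by a fixed rule.
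\begin{enumerate}
\item At time $1$, choose $\tau\in[\frac12,b]$ with $\Psi(\tau)\geq0$, and start following $\pi_\tau$.
\item At time $\frac32$, choose $y\in[\frac12,\tau]$ with $\Phi_{\mathrm{old}}(\tau,y)+\Phi_{\mathrm{new}}(y)\geq0$.
\item At time $1+y$, stop and return. Update $A$ and $L$, and start the next phase at time $1+2y$.
\end{enumerate}
Step~1 uses only levels with $u(\ell)\leq1$, and Step~2 uses only levels with $u(\ell)\leq\frac12+b<\frac32$. By Lemma~\ref{lem:phantom}, both steps depend only on requests that have already been released. It remains to show that the required values of $\tau$ and $y$ exist.

\subsection{Choosing the Horizon}\label{ssec:horizon}

The random offset in the offline analysis makes the logarithm of each tour length uniformly distributed. We imitate it by mixing the distributions $\nu_\tau$ so that the turning point has density $\gamma/(2y)$ on $(\frac12,b)$ and an atom at $\frac12$. Under this mixture, no known level loses potential in expectation. This gives the next lemma, which we prove in Appendix~\ref{app:horizon}.

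\begin{lemma}\label{lem:horizon}
There is a horizon $\tau\in[\frac12,b]$ with $\Psi(\tau)\geq\Phi$.
\end{lemma}

\subsection{Choosing the Turning Point}\label{ssec:turn}

The next lemma passes from the phantom requests to the real schedule $\pi_\tau$. The density of $\nu_\tau$ is designed so that the expected loss of a level can be bounded by means of a convex function of $c_\tau(\ell)$, to which~\eqref{eq:major} applies. The proof is in Appendix~\ref{app:old}.

\begin{lemma}\label{lem:old}
For every $\tau\in[\frac12,b]$, we have $\E_{y\sim\nu_\tau}[\Phi_{\mathrm{old}}(\tau,y)]\geq\Psi(\tau)$.
\end{lemma}

The levels above $M(1)$ are unknown in Step~1, so they have to be handled for every horizon. This is the purpose of condition~\eqref{eq:mean}; see Appendix~\ref{app:new}.

\begin{lemma}\label{lem:new}
For every $\tau\in[\frac12,b]$, we have $\E_{y\sim\nu_\tau}[\Phi_{\mathrm{new}}(y)]\geq0$.
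\end{lemma}

Together, the four lemmas yield the main result.

\begin{proof}[Proof of Theorem~\ref{thm:trp}]
The first phase starts with $\Phi=0$. Suppose that some phase starts with $\Phi\geq0$. By Lemma~\ref{lem:horizon}, Step~1 finds a horizon $\tau$. By Lemmas~\ref{lem:old} and~\ref{lem:new},
\[
\E_{y\sim\nu_\tau}\bigl[\Phi_{\mathrm{old}}(\tau,y)+\Phi_{\mathrm{new}}(y)\bigr]\geq\Psi(\tau)\geq0,
\]
so Step~2 finds a turning point. The next phase then starts with a nonnegative potential. Hence, the algorithm is well-defined, and $\Phi\geq0$ holds in every phase.

The start time at least doubles from one phase to the next. In the original time scale, some phase therefore has $s/2\geq u(W)$. In this phase, $M(\tau)=W$. Inequality~\eqref{eq:major} with $L=0$ and $z=u(W)$ shows that $\pi_\tau$ completes all requests by time $u(W)\leq s/2\leq y$. After this phase, we have $L=W$ and thus $B=\Phi\geq0$. By Lemma~\ref{lem:phantom}(i), the cost of the algorithm is at most
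\[
\int_0^WA(\ell)\dd\ell\leq(1+\gamma)\int_0^Wu(\ell)\dd\ell\leq(1+\gamma)(1+\eps)\opt\leq3.43\,\opt.\qedhere
\]
\end{proof}

\section{Algorithms for the $p$-Norm of Completion Times}\label{sec:p}

We now allow any $p\geq1$ and drop the assumption of reversibility. Every schedule is followed to its end, so the algorithm cannot react to requests that arrive during a phase. We protect these requests by keeping the phases shorter. In this section, $\gamma$ and $\eps$ are as in Theorem~\ref{thm:p}, we set $b:=(\gamma-1)/2\in[\frac12,1]$, and $\opt$ is the optimal $p$-norm cost. We write $\|f\|_p:=(\int_0^Wf(\ell)^p\dd\ell)^{1/p}$.

Define the gain of $\pi$ as $\sum_jw_j(\tau^p-C_j(\pi)^p)^+$. Let $M(\tau)$ be the right derivative of the optimal gain with respect to the variable $\tau^p$, and define $u$ from $M$ as before. This is the construction of Section~\ref{ssec:phantom} with every time replaced by its $p$-th power, and the proof of Lemma~\ref{lem:phantom} is unaffected by this substitution. Thus, part~(ii) holds unchanged, and parts~(i) and~(iii) give $\tau$-schedules $\pi_\tau$ of weight $M(\tau)$ and the bounds
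\begin{equation}\label{eq:pfacts}
\|u\|_p\leq(1+\eps)\opt\qquad\text{and}\qquad\int_L^{M(\tau)}c_\tau(\ell)^p\dd\ell\leq\int_L^{M(\tau)}u(\ell)^p\dd\ell\quad\text{for } L\in[0,M(\tau)].
\end{equation}

The first phase again starts at time $s_0$ with $L=0$. A phase that starts at time $s$ chooses a horizon $\tau\in[s/2,bs]$, follows $\pi_\tau$ completely, and ends at time $s+2\tau$. For $\ell\in(L,M(\tau)]$, it records $D(\ell):=s$ and $c(\ell):=c_\tau(\ell)$. It then sets $L:=M(\tau)$. As before, $L\leq M(s/2)$ holds at the start of every phase. The potential is
\[
\Phi_p:=\int_0^L\bigl(\gamma^pu(\ell)^p-D(\ell)^p\bigr)\dd\ell+\int_L^W\bigl(\gamma^pu(\ell)^p-s^p\bigr)\,\ind{u(\ell)\leq s/2}\dd\ell,
\]
and it is $0$ at time $s_0$.

\begin{lemma}\label{lem:p}
If a phase starts with $\Phi_p\geq0$, then the requests released by its start time suffice to find a horizon for which the next phase starts with $\Phi_p\geq0$.
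\end{lemma}

\begin{proof}
Rescale time so that $s=1$. For every $\tau\in[\frac12,b]$, the next phase starts at time $1+2\tau\leq\gamma$. Levels with $u(\ell)>1$ therefore make a nonnegative contribution to the next potential. The contribution of all other levels is known at time $1$ for each $\tau$. It suffices to show that its expectation is at least $\Phi_p$ for a suitable random $\tau$.

Consider the measure on $[\frac12,b]$ with an atom of mass $((\gamma/2)^p-1)/(2^p-1)$ at $\frac12$ and with density $p\gamma^pz^{p-1}/((1+2z)^p-1)$ on $(\frac12,b]$. Its total mass is $F_p(\gamma)\geq1$. Draw $\tau$ from this measure after dividing it by $F_p(\gamma)$.

The contribution of the levels up to $L$ does not change. A level $\ell>L$ with $u:=u(\ell)\leq1$ satisfies $u\leq\frac12+\tau$, so it contributes
\[
\gamma^pu^p-1-\bigl((1+2\tau)^p-1\bigr)\ind{\tau<u}
\]
to the next potential. If $u\leq\frac12$, this is equal to its current contribution. If $u>\frac12$, its current contribution is $0$, and
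\[
\E\bigl[\bigl((1+2\tau)^p-1\bigr)\ind{\tau<u}\bigr]\leq(\gamma/2)^p-1+\int_{1/2}^up\,\gamma^pz^{p-1}\dd z=\gamma^pu^p-1 .
\]
In both cases, the expected contribution is at least the current one.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:darp} and~\ref{thm:p}]
Choose all horizons according to Lemma~\ref{lem:p}. The start times at least double, so eventually $L=W$. Then $\Phi_p\geq0$ means that $\|D\|_p\leq\gamma\|u\|_p$. Summing the second bound in~\eqref{eq:pfacts} over the phases gives $\|c\|_p\leq\|u\|_p$. By Proposition~\ref{prop:replay}, the algorithm reaches level $\ell$ by time $D(\ell)+c(\ell)$. By Minkowski's inequality, its $p$-norm cost is at most
\[
\|D\|_p+\|c\|_p\leq(1+\gamma)\|u\|_p\leq(1+\gamma)(1+\eps)\opt .
\]

We next evaluate $F_p$. Direct integration gives
\[
F_1(\gamma)=\frac\gamma2-1+\frac\gamma2\ln(\gamma-1)\qquad\text{and}\qquad F_2(\gamma)=\frac{\gamma^2-4}{12}+\frac{\gamma^2}{2}\ln\frac{\gamma+1}{3}.
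\]
We have $F_1(2.6575)>1.0001$ and $F_2(2.685)>1.008$. With $\eps=10^{-5}$, this yields the ratios $3.658$ and $3.69$.

For general $p$, it is enough to show that $F_p(3)>1$, because $F_p$ is continuous. Substituting $t=3z/(1+2z)$ shows that the integral in $F_p(3)$ is strictly larger than
\[
\int_{1/2}^1\frac{p\,3^pz^{p-1}}{(1+2z)^p}\dd z=\int_{3/4}^1(1+2z)\,p\,t^{p-1}\dd t\geq2\bigl(1-(3/4)^p\bigr).
\]
By the inequality of arithmetic and geometric means, $1+2^{1-p}\geq2\cdot2^{(1-p)/2}\geq2(2/3)^{p-1}$. This rearranges to $1-(2/3)^p\geq\frac23(1-2^{-p})$, so the first term of $F_p(3)$ is at least $\frac23(3/4)^p$. Hence, $F_p(3)>2-\frac43(3/4)^p\geq1$.
\end{proof}

\section{Discussion}

We lowered the deterministic competitive ratio to $3.43$ for the online TRP and the preemptive DARP, and to $3.658$ for the non-preemptive DARP. For one server, the optimal ratio of the TRP is now known to lie between $1+\sqrt2$ and $3.43$. That of the non-preemptive DARP with capacity $1$ lies between $3$ and $3.658$. Closing either gap remains open. Our results also leave the randomized ratio $2.821$ of~\cite{BKL} unchanged.

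The analysis uses the geometry only through Proposition~\ref{prop:replay}, and it charges a full return to the origin in every phase. If two consecutive schedules share many requests, one would like to pass from the first to the second without returning. If they share few, the algorithm completes more weight than its stored level records. It would be interesting to know whether this tradeoff leads to a deterministic ratio of $3$.

Finally, the schedules $\pi_\tau$ are exact optima of an offline problem. We do not know whether the primal--dual trees of~\cite{CGRT,GHK} can be used to define phantom requests that remain fixed as new requests arrive. This would be a natural route to a polynomial-time version of our algorithms.

\appendix

\section{Deferred Proofs of Section~\ref{sec:prelim}}\label{app:prelim}

\subsection{Proof of Proposition~\ref{prop:replay}}

\begin{proof}
All requests of $\pi$ are released by time $\tau\leq s$. The servers copy the movements and actions of $\pi$ with delay $s$ and omit the actions for requests that are already completed. Omitting actions can only reduce the loads. At time $s+\tau$, all requests of $\pi$ are completed, and no other object has been touched. The servers retrace their paths and are at rest at time $s+2\tau$.

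If the servers stop at time $s+y$, they retrace their paths and reach the origin at time $s+2y$. For the TRP, nothing else is needed. In the preemptive DARP, they also undo, in reverse order, all loading and unloading of the objects that are undelivered at time $s+y$. The load of a server on the way back is then a subset of its load at the corresponding moment on the way out, so capacities are respected. Every undelivered object ends at its source.

A single server of unbounded capacity keeps undelivered objects on board. When a later schedule asks it to load such an object, it skips this action.
\end{proof}

\section{Deferred Proofs of Section~\ref{sec:one}}

\subsection{Proof of Lemma~\ref{lem:phantom}}\label{app:phantom}

\begin{proof}
We have $G(0)=0$, and $M(z)$ is the measure of the set of levels with $u(\ell)\leq z$. Therefore,
\begin{equation}\label{eq:G}
G(z)=\int_0^W\bigl(z-u(\ell)\bigr)^+\dd\ell\qquad\text{for all }z\geq0.
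\end{equation}

(i) Let $\pi$ be any schedule that completes all requests. For large $z$,
\[
Wz-\int_0^Wu(\ell)\dd\ell=G(z)\geq g_\pi(z)=Wz-\sum_jw_jC_j(\pi).
\]
The claim follows since rounding increases the cost of $\pi$ by a factor of at most $1+\eps$.

(ii) Choose $t'>t$ such that no request is released in $(t,t']$. A request released after $t$ contributes nothing to any gain at a horizon of at most $t'$, and it can be deleted from any schedule. On $[0,t']$, the function $G$ thus agrees with the optimal gain of the instance formed by the requests released by time $t$. So the right derivatives of the two functions agree on $[0,t]$.

(iii) The function $G$ is the maximum of finitely many piecewise linear functions. Hence, some $\pi\in\Pi$ satisfies $g_\pi=G$ on $[\tau,\tau+\delta]$ for some $\delta>0$. Comparing right derivatives shows that the requests with $C_j(\pi)\leq\tau$ have weight $M(\tau)$. Deleting all other requests gives a $\tau$-schedule with weight $M(\tau)$ and with gain $G(\tau)$ at horizon $\tau$. Let $\pi_\tau$ be any $\tau$-schedule with these two properties. By the proof of~(ii), it can be found from the requests released by time $\tau$.

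Its gain is $g_{\pi_\tau}(z)=\int_0^{M(\tau)}(z-c_\tau(\ell))^+\dd\ell$. On $(0,M(\tau)]$, both $c_\tau$ and $u$ are at most $\tau$. So $g_{\pi_\tau}(\tau)=G(\tau)$ and~\eqref{eq:G} imply
\begin{equation}\label{eq:total}
\int_0^{M(\tau)}c_\tau(\ell)\dd\ell=\int_0^{M(\tau)}u(\ell)\dd\ell .
\end{equation}
For $K\in(0,M(\tau)]$ and $x:=u(K)$, we have
\[
\int_0^K\bigl(x-c_\tau(\ell)\bigr)\dd\ell\leq g_{\pi_\tau}(x)\leq G(x)=\int_0^K\bigl(x-u(\ell)\bigr)\dd\ell .
\]
Together with~\eqref{eq:total}, this shows that $\int_K^{M(\tau)}c_\tau(\ell)\dd\ell\leq\int_K^{M(\tau)}u(\ell)\dd\ell$ for all $K\in[0,M(\tau)]$.

Now fix $L$ and $z$. Since $c_\tau$ is nondecreasing, the levels in $(L,M(\tau)]$ with $c_\tau(\ell)>z$ form a possibly empty interval from some $K\geq L$ to $M(\tau)$. Thus,
\[
\int_L^{M(\tau)}(c_\tau-z)^+\dd\ell=\int_K^{M(\tau)}(c_\tau-z)\dd\ell\leq\int_K^{M(\tau)}(u-z)\dd\ell\leq\int_L^{M(\tau)}(u-z)^+\dd\ell.\qedhere
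\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:horizon}}\label{app:horizon}

\begin{proof}
Consider the measure on horizons with density $\frac\gamma2Z_\tau\tau^{-3/2}$ on $(\frac12,b)$ and an atom of mass $\gamma Z_b/\sqrt b$ at $b$. Mixing the distributions $\nu_\tau$ according to this measure gives a measure on turning points $y\in(\frac12,b)$ with density
\[
\frac1{2\sqrt y}\left(\int_y^b\frac\gamma2\,\tau^{-3/2}\dd\tau+\frac\gamma{\sqrt b}\right)=\frac\gamma{2y}.
\]
Each $\nu_\tau$ has mass $1$, so both measures have total mass $\frac\gamma2\ln(2b)$. We put the remaining mass $q:=1-\frac\gamma2\ln(2b)$ on the horizon $\tau=\frac12$. By~\eqref{eq:mass}, we have $0\leq q\leq\frac\gamma2-1$. In particular, we obtain a probability distribution for $\tau$.

For $z\leq\frac12$, we have $e_\tau(z)=0$ for every $\tau$. For $z>\frac12$,
\[
\E_\tau[e_\tau(z)]=q+\int_{1/2}^{\min\{z,b\}}2y\cdot\frac\gamma{2y}\dd y\leq q+\gamma\Bigl(z-\frac12\Bigr)\leq\gamma z-1 .
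\]
In both cases, $\gamma z-1-\E_\tau[e_\tau(z)]\geq\varphi(z,1)$. Since $\varphi(u(\ell),1)=0$ for $\ell>M(1)$, integrating over the levels gives $\E_\tau[\Psi(\tau)]\geq\Phi$. Some horizon attains at least this expectation.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:old}}\label{app:old}

\begin{proof}
Let $y\sim\nu_\tau$, and define
\[
P(x):=\Pr[y\geq x]\qquad\text{and}\qquad h(x):=e_\tau(x)+\int_0^xP(t)\dd t .
\]
For $x\leq\frac12$, we have $h(x)=x$. If $\tau>\frac12$, then $h$ is continuous, and for $x\in(\frac12,\tau)$,
\[
h'(x)=\frac{\sqrt x}{Z_\tau}+\frac{\sqrt\tau-\sqrt x}{Z_\tau}=\frac{\sqrt\tau}{Z_\tau}\geq1 .
\]
So for every $\tau\in[\frac12,b]$, there is a constant $\lambda\geq0$ with $h(x)=x+\lambda(x-\frac12)^+$ on $[0,\tau]$. On $(L,M(\tau)]$, both $c_\tau$ and $u$ take values in $[0,\tau]$. Applying~\eqref{eq:major} with $z=0$ and with $z=\frac12$ therefore yields
\begin{equation}\label{eq:h}
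\int_L^{M(\tau)}\bigl(h(u(\ell))-h(c_\tau(\ell))\bigr)\dd\ell\geq0 .
\end{equation}

Fix a level $\ell\in(L,M(\tau)]$, and write $u:=u(\ell)$ and $c:=c_\tau(\ell)$. The level is covered exactly if $y\geq c$. Hence,
\[
\E[v(\ell)]=\gamma u-1+(u-c)P(c)-e_\tau(c).
\]
Since $P$ is nonincreasing, $(u-c)P(c)\geq\int_c^uP(t)\dd t$ holds both for $u\geq c$ and for $u<c$. It follows that
\[
\E[v(\ell)]\geq\gamma u-1-e_\tau(u)+h(u)-h(c).
\]

A level $\ell\in(M(\tau),M(1)]$ is never covered, and it has $u(\ell)>\tau\geq y$. For such a level, $\E[v(\ell)]=\gamma u(\ell)-1-e_\tau(u(\ell))$. Integrating over $(L,M(1)]$ and using~\eqref{eq:h} proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:new}}\label{app:new}

\begin{proof}
Fix a level with $u:=u(\ell)>1$, and let $x:=u-\frac12>\frac12$. It suffices to show that
\[
\E_{y\sim\nu_\tau}\bigl[(\gamma u-1-2y)\,\ind{y\geq x}\bigr]\geq0 .
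\]
If $x\geq\tau$, the event $y\geq x$ has probability $0$. Otherwise,
\[
\E[y\mid y\geq x]=\frac{\int_x^\tau y^{1/2}\dd y}{\int_x^\tau y^{-1/2}\dd y}=\frac{x+\sqrt{x\tau}+\tau}{3}\leq\frac{x+\sqrt{xb}+b}{3}.
\]
It remains to check that
\[
1+\tfrac23\bigl(x+\sqrt{xb}+b\bigr)\leq\gamma\bigl(x+\tfrac12\bigr)\qquad\text{for all }x\geq\tfrac12 .
\]
For $x=\frac12$, this is~\eqref{eq:mean}. For $x\geq\frac12$, the derivative of the left-hand side is $\frac23\bigl(1+\frac12\sqrt{b/x}\bigr)<2$, while the derivative of the right-hand side is $\gamma>2$.
\end{proof}

\end{document}
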